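\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\PD{{\rm PD}}
\def\dd{{\rm d}}
\def\PM{{\mathcal P}_{1}}
\def\Pm{{\mathcal P}_{\tt m}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\centerline{\LARGE \bf Reversibility of two-parameter}
\vskip 2mm
\centerline{\LARGE \bf Poisson-Dirichlet measures by scaling}
\vskip 12mm

\noindent{\bf Summary.} Bertoin proved that $\PD(\alpha,\theta)$, for any $0<\alpha<1$ and $\theta>-\alpha$, is the only reversible law of a certain exchangeable fragmentation-coalescence process. We give a proof that uses no sampling formula and evaluates no jump rate. Each side of the detailed balance equation is turned, by one change of variable, into the same integral over a pair of independent Poisson processes.

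\vskip 5mm
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 J 27, 60 G 55
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. Break off a fraction $\beta_1$ of a unit mass, then a fraction $\beta_2$ of what remains, and so on, where the $\beta_n$ are independent with respective laws beta$(1-\alpha,\theta+n\alpha)$. The ranked pieces form a random element of
$$\PM=\Big\{x=(x_1,x_2,\ldots):\ x_1\geq x_2\geq\cdots\geq0,\ \sum_i x_i=1\Big\},$$
whose law is the Poisson-Dirichlet distribution $\PD(\alpha,\theta)$ of Perman, Pitman and Yor \cite{PPY,PY}.

The laws obtained for $\alpha=0$ are invariant under binary split and merge dynamics; see for instance Mayer-Wolf {\it et al.} \cite{MWZZ} and Pitman \cite{PiGEM}. Bertoin \cite{Be} found a counterpart for $\alpha>0$ among the Exchangeable Fragmentation-Coalescence (EFC) processes of Berestycki \cite{Ber}. In his process, a proportion $u$ of the particles merges at rate $u^{-2}(1-u)^{\theta/\alpha}\dd u$, and each particle splits according to the infinite measure $\PD(\alpha,-\alpha)$ of Basdevant \cite{Bas}. He proved that $\PD(\alpha,\theta)$ is the unique reversible law by computing the four factors in the detailed balance equation of a finite sample. The two probabilities come from Pitman's sampling formula \cite{PiEx}, the splitting rate from a second sampling formula due to Basdevant, and the coagulation rate from a beta integral.

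This note shows that none of these four quantities has to be known. We keep Bertoin's reduction to finite samples, and obtain detailed balance directly from the Mecke formula, thinning and scaling for a Poisson process. The whole computation consists of the displays \eqref{split} and \eqref{merge} below, and it also explains the form of the coagulation rate.

Poisson arguments of this kind have several precedents. For $\alpha=0$, Poisson or Palm calculus is applied to split and merge dynamics in \cite{MWZZ,PiGEM} and by Handa \cite{Ha}, and to a fragmentation operator by Bertoin and Goldschmidt \cite{BG}. The closest argument is that of Dong, Goldschmidt and Martin \cite{DGM}. They prove a duality between $\PD(\alpha,\theta)$ and $\PD(\alpha,\theta+1)$ by dividing the jumps of a subordinator into two families and using beta-gamma algebra; see also James \cite{Ja}. As they do, we describe a transition by two families, the particles which take part in it and those which do not. Writing a dislocation measure in terms of stable jumps, biased by a power of their sum, is also standard; see Miermont \cite{Mi} and Haas {\it et al.} \cite{HPW}.

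\section{Some background}

This section fixes notation and defines the process; its content is classical. For a summable sequence $z$ of positive numbers, we write $|z|$ for its sum, $\widehat z=z/|z|$ for its normalization, and $z^{(i)}$ for $z$ with its $i$-th term deleted.

\subsection{Poisson-Dirichlet measures}

Let $Z=(Z_1>Z_2>\cdots)$ be the points of a Poisson process on $]0,\infty[$ with intensity
$$\mu(\dd y)=\alpha y^{-1-\alpha}\,\dd y .$$
The $Z_n^{-\alpha}$ are the arrival times of a Poisson process with unit rate. Hence $nZ_n^\alpha\to1$ and $|Z|<\infty$ a.s. We shall use three textbook facts (see Chapters 4 and 5 in \cite{LP}).

\begin{itemize}
\item {\it Mecke formula.} For measurable $H\geq0$,
$$\E\sum_i H(Z^{(i)},Z_i)=\E\int H(Z,y)\,\mu(\dd y).$$
\item {\it Scaling.} For $c>0$, the image of $\mu$ under $y\mapsto cy$ is $c^\alpha\mu$. Thus $cZ$ is a Poisson process with intensity $c^\alpha\mu$.
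\item {\it Thinning.} If the points of $Z$ are marked independently with probability $u$, the unmarked and the marked points form independent Poisson processes with intensities $(1-u)\mu$ and $u\mu$.
\end{itemize}

The stable construction of the Poisson-Dirichlet laws \cite{PPY,PY} states that $C_\theta=\E(|Z|^{-\theta})$ is finite and that, for measurable $f\geq0$,
\begin{equation}\label{PD}
C_\theta\int f\,\dd\PD(\alpha,\theta)=\E\big(|Z|^{-\theta}f(\widehat Z)\big).
\end{equation}
This is often taken as the definition. For completeness, we recall why it agrees with the one in the Introduction. The Mecke formula and the substitution $b=y/(y+|Z|)$ give, for measurable $g\geq0$,
$$\E\Big(|Z|^{-\theta}\sum_i\widehat Z_i\,g\big(\widehat Z_i,\widehat{Z^{(i)}}\big)\Big)
=\alpha\int_0^1 b^{-\alpha}(1-b)^{\theta+\alpha-1}\,\E\big(|Z|^{-\theta-\alpha}g(b,\widehat Z)\big)\,\dd b .$$
Now $C_{\theta+\alpha}<\infty$, because $|Z|^{-\alpha}$ is at most the exponential variable $Z_1^{-\alpha}$; taking $g=1$ gives $C_\theta<\infty$. The identity then says that, under the law defined by \eqref{PD}, a size-biased pick is beta$(1-\alpha,\theta+\alpha)$, and that the normalized remainder is independent of it and has the law \eqref{PD} with $\theta+\alpha$ in place of $\theta$. Successive picks exhaust the sequence a.s., so iteration yields the fractions $\beta_1,\beta_2,\ldots$.

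The dislocation measure $\nu=\PD(\alpha,-\alpha)$ is defined in \cite{Be} as $L^{-1}\PD(\alpha,0)$, where $L(x)=\lim_n nx_n^\alpha$. Since $L(\widehat Z)=|Z|^{-\alpha}$, this definition reads
\begin{equation}\label{nu}
\int f\,\dd\nu=\E\big(|Z|^{\alpha}f(\widehat Z)\big).
\end{equation}

\subsection{Paint-boxes and the EFC process}

For a partition $\gamma$ of a finite set, define
$$p_\gamma(z)=\sum_{(i_B)}\ \prod_{B\in\gamma}z_{i_B}^{\#B},$$
where the sum runs over all assignments of distinct indices $i_B$ to the blocks $B$ of $\gamma$; by convention $p_\varnothing=1$. The {\it paint-box} based on $x\in\PM$ gives the integers i.i.d.\ colors with law $x$ and groups them by color. Its restriction to $[n]=\{1,\ldots,n\}$ equals $\gamma$ with probability $p_\gamma(x)$.

Let $\Pm\supset\PM$ be the space of ranked nonnegative sequences with sum at most $1$, with the product topology. By Kingman's correspondence (Section 2.3 in \cite{RFC}), the blocks of an exchangeable partition of $\N$ have asymptotic frequencies, and the map which sends the law of the partition to the law of its ranked frequencies is a bijection onto the probability measures on $\Pm$. This map is weakly continuous, and on laws carried by $\PM$ its inverse is given by the paint-box.

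We now describe the dynamics. Consider two partitions of $[n]$ of the form
\begin{equation}\label{pair}
\gamma=\kappa\cup\{B\},\qquad \gamma'=\kappa\cup\eta,
\end{equation}
where $\eta$ is a partition of $B\subseteq[n]$ into $\ell\geq2$ blocks, and $\kappa$ is a partition of $[n]\setminus B$ into $k\geq0$ blocks. The EFC process of \cite{Be} is the process $\Pi$ of partitions of $\N$ whose restriction $\Pi_{\mid[n]}$ is, for each $n$, the Markov chain that jumps from $\gamma$ to $\gamma'$ and from $\gamma'$ to $\gamma$ at the respective rates
$${\tt s}(\gamma,\gamma')=\int p_\eta\,\dd\nu,\qquad
{\tt c}(\gamma',\gamma)=\int_0^1u^{\ell}(1-u)^{k}\,(1-u)^{\theta/\alpha}\,\frac{\dd u}{u^2},$$
and has no other transitions. We always take $\Pi(0)$ exchangeable. Then so is $\Pi(t)$, and its ranked frequencies ${\bf X}_{\alpha,\theta}(t)$ form a Markov process. We refer to \cite{Ber} for this construction.

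\section{Reversibility of the EFC process}

\begin{theorem}[Bertoin \cite{Be}]\label{T1}
For all $0<\alpha<1$ and $\theta>-\alpha$, the process ${\bf X}_{\alpha,\theta}$ is reversible with respect to $\PD(\alpha,\theta)$. It has no other invariant probability measure, and in particular no other reversible one.
\end{theorem}

\proof Fix $n$, and let $\rho(\gamma)=\int p_\gamma\,\dd\PD(\alpha,\theta)$ be the law of the $\PD(\alpha,\theta)$ paint-box restricted to $[n]$. We claim that for every pair \eqref{pair},
\begin{equation}\label{db}
\rho(\gamma)\,{\tt s}(\gamma,\gamma')=\rho(\gamma')\,{\tt c}(\gamma',\gamma).
\end{equation}
Let $Z'$ be an independent copy of $Z$, and for two sequences $v,w$ put
$$G(v,w)=\frac{p_\kappa(v)\,p_\eta(w)}{(|v|+|w|)^{n+\theta}},
\qquad\hbox{so that}\quad G(cv,cw)=c^{-\theta}G(v,w).$$
All integrands below are nonnegative, so the order of integration is immaterial.

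\medskip
{\it Splitting.} Summing last over the index assigned to $B$ gives $p_\gamma(z)=\sum_i z_i^{\#B}p_\kappa(z^{(i)})$. Hence, for $x\in\PM$,
$$\sum_iG(z^{(i)},z_ix)=|z|^{-\theta}\,p_\gamma(\widehat z)\,p_\eta(x).$$
We apply \eqref{PD} and \eqref{nu}, then the Mecke formula, then the substitution $y=r|Z'|$:
\begin{equation}\label{split}
\begin{aligned}
C_\theta\,\rho(\gamma)\,{\tt s}(\gamma,\gamma')
&=\E\sum_i|Z'|^\alpha\,G\big(Z^{(i)},Z_iZ'/|Z'|\big)\\
&=\E\int|Z'|^\alpha\,G\big(Z,yZ'/|Z'|\big)\,\mu(\dd y)\\
&=\int\E\,G(Z,rZ')\,\mu(\dd r).
\end{aligned}
\end{equation}

{\it Merging.} Mark the terms of $z$ independently with probability $u$, and let $v$ and $w$ be the unmarked and the marked subsequences. Then $p_\kappa(v)p_\eta(w)$ is the sum of those terms of $p_{\gamma'}(z)$ in which the $k$ indices assigned to $\kappa$ are unmarked and the $\ell$ indices assigned to $\eta$ are marked. Hence
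$$\E\,G(v,w)=|z|^{-\theta}\,p_{\gamma'}(\widehat z)\,u^\ell(1-u)^k .$$
For $z=Z$, thinning and scaling show that $(v,w)$ has the law of $((1-u)^{1/\alpha}Z,u^{1/\alpha}Z')$. We apply \eqref{PD}, then the homogeneity of $G$, then the substitution $r^{-\alpha}=u^{-1}-1$, for which $\mu(\dd r)=u^{-2}\dd u$:
\begin{equation}\label{merge}
\begin{aligned}
C_\theta\,\rho(\gamma')\,{\tt c}(\gamma',\gamma)
&=\int_0^1\E\,G\big((1-u)^{1/\alpha}Z,u^{1/\alpha}Z'\big)\,(1-u)^{\theta/\alpha}\,\frac{\dd u}{u^2}\\
&=\int_0^1\E\,G\Big(Z,\big(\tfrac{u}{1-u}\big)^{1/\alpha}Z'\Big)\,\frac{\dd u}{u^2}\\
&=\int\E\,G(Z,rZ')\,\mu(\dd r).
\end{aligned}
\end{equation}
Comparing \eqref{split} and \eqref{merge} proves \eqref{db}.

\medskip
Now start $\Pi$ from the $\PD(\alpha,\theta)$ paint-box. By \eqref{db}, each finite chain $\Pi_{\mid[n]}$ is stationary and reversible. The restrictions determine $\Pi$, so $(\Pi(0),\Pi(t))$ and $(\Pi(t),\Pi(0))$ have the same law. Taking ranked frequencies shows that $\PD(\alpha,\theta)$ is reversible for ${\bf X}_{\alpha,\theta}$.

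Conversely, suppose that ${\bf X}_{\alpha,\theta}(0)$ has an invariant law $m$. By Kingman's correspondence, $\Pi(t)$ has the same law as $\Pi(0)$ for all $t$. The chain $\Pi_{\mid[n]}$ jumps to the one-block partition at a positive rate from every other state, so $\rho$ is its only invariant law. Thus $\Pi_{\mid[n]}(0)$ has law $\rho$ for every $n$, which means that $m=\PD(\alpha,\theta)$. \QED

\bigskip
The proof accounts for each ingredient of the dynamics. The weight $|Z'|^\alpha$ in the dislocation measure is the Jacobian which undoes the normalization of $Z'$. The measure $u^{-2}\dd u$ is $\mu$ in another coordinate. The factor $(1-u)^{\theta/\alpha}$ compensates for the weight $|Z|^{-\theta}$ when the unmarked points are rescaled to full intensity.

Note also that the derivation of \eqref{db} does not assume that the splitting rates are finite; it proves that they are, since $\rho(\gamma)>0$ and ${\tt c}(\gamma',\gamma)<\infty$. For $n=2$ this gives
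$$\int(1-x_1)\,\nu(\dd x)\leq\int\Big(1-\sum_ix_i^2\Big)\,\nu(\dd x)<\infty,$$
which is the integrability condition, established in \cite{Bas}, that the construction of $\Pi$ requires.

Finally, the same finite chains give the convergence to equilibrium obtained in \cite{Be}.

\begin{corollary}
From any initial state, ${\bf X}_{\alpha,\theta}(t)$ converges in law to $\PD(\alpha,\theta)$ as $t\to\infty$.
\end{corollary}

\proof A finite continuous-time chain with a unique invariant law converges to it. Applying this to every $\Pi_{\mid[n]}$, we see that $\Pi(t)$ converges in law to the $\PD(\alpha,\theta)$ paint-box. The continuity of Kingman's correspondence yields the claim. \QED

\end{document}
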